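\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\sG{{\mathfrak G}}\def\sH{{\mathfrak H}}\def\sN{{\mathfrak N}}
\def\dC{{\mathbb C}}\def\dN{{\mathbb N}}\def\dR{{\mathbb R}}
\def\cD{{\mathcal D}}\def\cH{{\mathcal H}}\def\cK{{\mathcal K}}\def\cL{{\mathcal L}}
\def\bB{{\mathbf B}}
\def\half{{\frac{1}{2}}}
\def\ran{{\rm ran\,}}\def\cran{{\rm \overline{ran}\,}}
\def\dom{{\rm dom\,}}\def\mul{{\rm mul\,}}
\def\rank{{\rm rank\,}}\def\RE{{\rm Re\,}}
\def\uphar{{\upharpoonright\,}}
\def\f{\varphi}\def\wt{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Arithmetic--harmonic means of linear relations]
{Arithmetic--harmonic means of nonnegative selfadjoint linear relations and the Friedrichs and Kre\u{\i}n extensions}
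\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arlinski\u{\i} showed that the arithmetic--harmonic iteration of two nonnegative selfadjoint linear relations can have two different limits. We compute the iterates and both limits for an arbitrary pair. Up to an explicit affine change of resolvents, the limits are the Friedrichs and Kre\u{\i}n extensions of a symmetric relation attached to a Riccati equation. This gives a necessary and sufficient condition for the limits to coincide. The Friedrichs and Kre\u{\i}n extensions of every nonnegative symmetric relation occur as such a pair of limits. We also compare the limits with Kosaki's geometric mean, determine when that mean commutes with inversion, and find the means of nonnegative selfadjoint extensions for arbitrary deficiency indices.
\end{abstract}
\maketitle

\section{Introduction}
Hilbert spaces are complex, and ``linear relation'' is abbreviated to l.r. The symbols $\dom$, $\ran$, $\cran$, $\ker$, $\mul$ stand for the domain, range, closed range, kernel and multi-valued part. We write $\bB(\cK,\cH)$ for the bounded operators from $\cK$ to $\cH$, $\bB^+(\cH)$ for the nonnegative operators in $\bB(\cH):=\bB(\cH,\cH)$, and $P_\cL$ for the orthogonal projection onto $\cL$. Further, $|R|:=(R^*R)^\half$, $M^{[-\half]}$ is the Moore--Penrose pseudo-inverse of $M^\half$, and $\dN_0:=\dN\cup\{0\}$.

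\medskip
The geometric mean of $A,B\in\bB^+(\cH)$, introduced by Pusz and Woronowicz \cite{PW}, is the common limit of the iterated arithmetic and harmonic means of $A$ and $B$ \cite{AMT}. Pointwise versions of this iteration were studied for convex functionals in \cite{AR} and for positive operators on anti-dual pairs in \cite{TG}. Arlinski\u{\i} \cite{Arl} considered it for nonnegative selfadjoint l.r. With $\dot+$ denoting the form sum, put
\[
A:B:=(A^{-1}\dot+B^{-1})^{-1},\qquad h(A,B):=2(A:B)
\]
(see also Kosaki \cite{Ko}), and
\begin{equation}\label{iter}
A_0:=A,\quad B_0:=B,\quad A_{n+1}:=\half(A_n\dot+B_n),\quad B_{n+1}:=h(A_n,B_n).
\end{equation}
By \cite[Theorem 6.1]{Arl} these sequences have strong resolvent limits $A_\infty\ge B_\infty$. They form the pair of \textit{arithmetic--harmonic means}
\[
ah(A,B):=\left<A_\infty,B_\infty\right>.
\]
If $A_\infty=B_\infty$, we call $ah(A,B)$ a \textit{singleton} and identify it with the common value. It is proved in \cite{Arl} that this happens when $A^{-1}$ and $B^{-1}$ are bounded, and that it fails in general. The means are computed there for several special pairs, among them the extensions of a symmetric l.r. whose Friedrichs and Kre\u{\i}n extensions have a resolvent difference of rank one.

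A different construction is Kosaki's geometric mean of closed forms,
\begin{equation}\label{kos}
(A\#B)[f]:=\frac1\pi\int_0^\infty (tA:B)[f]\,t^{-3/2}\,dt,
\end{equation}
see \cite[Definition 2.5, Example 2.9]{HK}. Hiai and Kosaki \cite[Section 2.2]{HK} proved that
\begin{equation}\label{HKineq}
A\#B\le (A^{-1}\#B^{-1})^{-1}.
\end{equation}
They obtained equality when $A,B$ are both bounded or both have bounded inverses. They also showed that equality fails when the form domains of $A,B$, and those of $A^{-1},B^{-1}$, intersect trivially. These papers give neither a formula for $ah(A,B)$ for general pairs, nor a criterion for $A_\infty=B_\infty$ or for equality in \eqref{HKineq}.

We solve these three problems without assumptions on $A$ and $B$. Let $T_A:=2(A+I)^{-1}-I$ and $T_B:=2(B+I)^{-1}-I$ be the Cayley transforms, and define
\begin{equation}\label{data}
\begin{gathered}
E_\pm:=(I\pm T_A):(I\pm T_B),\qquad D:=(I-E_+-E_-)^\half,\qquad \sN:=\cran D,\\
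X_\pm:=(I-E_\mp)^{[-\half]}D\uphar\sN,\qquad Q_\pm:=I_\sN-X_\pm^*X_\pm .
\end{gathered}
\end{equation}
Then $Q_\pm$ are nonnegative contractions in $\sN$. To the Riccati equation $SQ_+S=Q_-$ we attach the nonnegative symmetric l.r.
\[
S=\left\{\{Q_+^\half u,Q_-^\half v\}:\ u,v\in\sN,\ \ (Q_+^\half Q_-Q_+^\half)^\half u=Q_+^\half Q_-^\half v\right\}.
\]
Our main result, Theorem \ref{main}, gives the resolvents of all $A_n,B_n$ and the formulas
\[
\begin{aligned}
(A_\infty+I)^{-1}&=E_++D(S_{\rm F}+I)^{-1}D,\\
(B_\infty+I)^{-1}&=E_++D(S_{\rm K}+I)^{-1}D,
\end{aligned}
\]
where $S_{\rm F}$ and $S_{\rm K}$ are the Friedrichs and Kre\u{\i}n extensions of $S$. Thus \textit{$ah(A,B)$ is a singleton if and only if $S$ has only one nonnegative selfadjoint extension}. The theorem also describes the difference between the two form domains explicitly.

Conversely, the Friedrichs and Kre\u{\i}n extensions of any nonnegative symmetric l.r. are the means of a pair with $B\le I\le A$ (Theorem \ref{model}). It follows that $ah(A,B)$ is a singleton for every $B$ exactly when $A$ and $A^{-1}$ are bounded (Corollary \ref{univ}).

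In Theorem \ref{geom} we refine \eqref{HKineq} to
\[
A\#B\le B_\infty\le A_\infty\le (A^{-1}\#B^{-1})^{-1}
\]
and characterize equality in the outer inequalities. Proposition \ref{scal} shows that both can be strict while $A_\infty=B_\infty$, and that the identity $ah(A,tB)=\sqrt t\,ah(A,B)$ can fail. In Section \ref{EXT} we remove the rank one assumption from \cite[Theorem 7.4]{Arl} and give an example with differential operators.

\section{Nonnegative selfadjoint linear relations}
Let $L$ be a nonnegative selfadjoint l.r. in $\cH$ with operator part $L_o$. Its closed form is $L[f,g]=(L_o^\half f,L_o^\half g)$ on $\cD[L]=\dom L_o^\half$. We put $L[f]:=L[f,f]$ on $\cD[L]$ and $L[f]:=+\infty$ elsewhere. The order, the form sum and positive multiples are then defined pointwise in terms of the functions $L[\cdot]$. Inversion reverses the order, and $\cD[L^{-1}]=\ran L^\half$. The spectral theorem, with $\mul L$ as the eigenspace at $\infty$, gives
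\begin{gather}
(L+I)^{-1}+(L^{-1}+I)^{-1}=I,\label{resinv}\\
L^{-1}[g]=\sup_{f\in\cD[L]}\left\{2\RE(g,f)-L[f]\right\},\quad g\in\cH.\label{leg}
\end{gather}
The supremum may be taken over any core of the form. By \eqref{resinv}, inversion preserves strong resolvent convergence. Interchanging two suprema, we get from \eqref{leg} that
\begin{equation}\label{moninv}
M_n\searrow M\ \mbox{in}\ \bB^+(\cH)\ \Longrightarrow\ M_n^{-1}[g]\nearrow M^{-1}[g],\quad g\in\cH.
\end{equation}

We use the monotone convergence theorems for forms \cite{Simon,BHSW}. If $\{L_n\}$ is non-decreasing, its strong resolvent limit has the form $\sup_nL_n[\cdot]$. If $\{L_n\}$ is non-increasing and the form $\lim_nL_n[\cdot]$ on $\bigcup_n\cD[L_n]$ is closable, its closure is the form of the strong resolvent limit. We also use Douglas' theorem \cite{Doug}: if $CC^*\le M$ for bounded $C$ and $M$, then $C=M^\half X$ for a unique contraction $X$ with $\ran X\subseteq\cran M$; moreover, $\ran(CC^*)^\half=\ran C$.

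If the form of $L'$ is a restriction of the form of $L''$, then \cite[Proposition 3.1]{AH}
\begin{equation}\label{gap}
\cD[L'']\ominus\cD[L']=\ran\left((L''+I)^{-1}-(L'+I)^{-1}\right)^\half .
\end{equation}
Here and below such a complement refers to the inner product $L''[\cdot,\cdot]+(\cdot,\cdot)$. Indeed, if $j$ embeds $\cD[L'']$ in $\cH$ and $\Pi$ projects onto the complement, then the resolvent difference is $j\Pi j^*$.

For a nonnegative symmetric l.r. $S$, not necessarily closed, $S_{\rm F}$ is associated with the closure of the form $f\mapsto(f',f)$, $\{f,f'\}\in S$, and $S_{\rm K}=((S^{-1})_{\rm F})^{-1}$. These are the largest and the smallest nonnegative selfadjoint extensions of $S$, and the form of $S_{\rm F}$ is a restriction of the form of $S_{\rm K}$ \cite{Kr,CS}.

Finally, we need the following facts about \eqref{iter} from \cite[Theorems 5.2 and 6.1]{Arl}. For $n\in\dN$ one has $B_n\le B_{n+1}\le A_{n+1}\le A_n$. The form of $A_\infty$ is a restriction of the form of $B_\infty$. The operators $E_\pm$ in \eqref{data} satisfy
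\begin{equation}\label{Epm}
E_+=(A_1+I)^{-1},\qquad E_-=(B_1^{-1}+I)^{-1}.
\end{equation}
Directly from \eqref{iter}, $ah(A,B)=ah(B,A)$ and
\begin{equation}\label{dual}
ah(A^{-1},B^{-1})=\left<B_\infty^{-1},A_\infty^{-1}\right>.
\end{equation}

\section{The closed forms of the arithmetic--harmonic means}\label{FORMS}
Put $L_n^+:=A_n$ and $L_n^-:=B_n^{-1}$ for $n\in\dN_0\cup\{\infty\}$. Then \eqref{iter} becomes
\begin{equation}\label{rec}
L_{n+1}^\pm=\half\left(L_n^\pm\dot+(L_n^\mp)^{-1}\right).
\end{equation}
\textit{In this section we assume $B\le A$.} No generality is lost, since $ah(A,B)=ah(A_1,B_1)$ and $B_1\le A_1$. Set $L_+:=A$, $L_-:=B^{-1}$ and
\[
\cD_\pm:=\cD[L_\pm],\quad a_\pm:=(L_\pm)_o^\half,\quad b_\pm:=(L_\pm^{-1})_o^\half,\quad
\sH_\pm:=(\ker L_\pm\oplus\mul L_\pm)^\perp .
\]
By the spectral theorem, the ranges of $a_\pm$ and $b_\pm$ are dense in $\sH_\pm$, and
\begin{equation}\label{pair}
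(g,f)=(b_\pm g,a_\pm f),\qquad g\in\dom b_\pm,\ f\in\cD_\pm .
\end{equation}
Since $L_\mp^{-1}\le L_\pm$, the formula
\[
K_\pm a_\pm f:=b_\mp f,\qquad f\in\cD_\pm,
\]
defines contractions $K_\pm\in\bB(\sH_\pm,\sH_\mp)$; cf. \cite[Proposition 2.2]{AH}. By \eqref{pair},
\begin{equation}\label{Kdef}
(K_\pm a_\pm f,a_\mp g)=(f,g),\qquad f\in\cD_\pm,\ g\in\cD_\mp .
\end{equation}
Hence $K_-=K_+^*$, and $\psi(|K_\mp|)K_\pm=K_\pm\psi(|K_\pm|)$ for every continuous function $\psi$.

For $M\in\bB^+(\sH_\pm)$ we agree that $M^{-1}[b_\pm g]:=+\infty$ if $g\notin\dom b_\pm$.

\begin{lemma}\label{conj}
For $M\in\bB^+(\sH_\pm)$ and $g\in\cH$,
\[
\sup_{f\in\cD_\pm}\left\{2\RE(g,f)-(Ma_\pm f,a_\pm f)\right\}=M^{-1}[b_\pm g].
\]
\end{lemma}
\begin{proof}
If $g\in\dom b_\pm$, use \eqref{pair}, the density of $\ran a_\pm$, and \eqref{leg} for $M$. Otherwise the supremum is at least $(1+\|M\|)^{-1}L_\pm^{-1}[g]=+\infty$.
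\end{proof}

For $m\in\dN$ define
\[
\omega_m(t):=t\,\frac{(1+t)^m+(1-t)^m}{(1+t)^m-(1-t)^m},\quad 0<t\le1,\qquad\omega_m(0):=\frac1m .
\]
These functions are continuous and strictly positive on $[0,1]$. If $t=\tanh\theta$, then $\omega_m(t)=t\coth m\theta$. Therefore $\omega_1=1$, $\omega_m(t)\searrow t$, and
\begin{equation}\label{omega}
\omega_{2m}=\half\left(\omega_m+\frac{t^2}{\omega_m}\right),\qquad 1-\omega_{m+1}=\frac{1-t^2}{1+\omega_m}.
\end{equation}
The first identity is Heron's recursion. The second is a continued fraction for the square root; compare the ladder networks of \cite{AMT2}. The reduction of two forms to functions of one contraction, used in the next theorem, goes back to \cite{PW}; see also \cite[Theorem 3.6]{TG}.

\begin{theorem}\label{forms}
Let $B\le A$. Then for $n\in\dN_0$ one has $\cD[L_n^\pm]=\cD_\pm$ and
\begin{equation}\label{Ln}
L_n^\pm[f]=\left(\omega_{2^n}(|K_\pm|)a_\pm f,a_\pm f\right),\qquad f\in\cD_\pm .
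\end{equation}
The form $(|K_\pm|a_\pm f,a_\pm f)$, $f\in\cD_\pm$, is closable, and its closure is the form of $L_\infty^\pm$. Moreover,
\begin{equation}\label{Linf}
A_\infty^{-1}[g]=|K_+|^{-1}[b_+g],\qquad B_\infty[g]=|K_-|^{-1}[b_-g],\qquad g\in\cH.
\end{equation}
\end{theorem}
\begin{proof}
The first assertion is clear for $n=0$. Suppose it holds for some $n$ and both signs. By \eqref{leg} and Lemma \ref{conj},
\begin{equation}\label{Lninv}
(L_n^\mp)^{-1}[g]=\omega_{2^n}(|K_\mp|)^{-1}[b_\mp g],\qquad g\in\cH.
\end{equation}
For $f\in\cD_\pm$ we have $b_\mp f=K_\pm a_\pm f$, so that
\[
(L_n^\mp)^{-1}[f]=\left(|K_\pm|^2\omega_{2^n}(|K_\pm|)^{-1}a_\pm f,a_\pm f\right)<\infty .
\]
Now \eqref{rec} and \eqref{omega} give the assertion for $n+1$.

The sequences $\{(L_n^\mp)^{-1}\}$ are non-decreasing, so \eqref{Lninv} and \eqref{moninv} imply \eqref{Linf}. For $f\in\cD_\pm$, both $L_n^\pm[f]$ and $(L_n^\mp)^{-1}[f]=2L_{n+1}^\pm[f]-L_n^\pm[f]$ tend to $(|K_\pm|a_\pm f,a_\pm f)$. This form is thus a restriction of the closed form of $(L_\infty^\mp)^{-1}$. Hence it is closable, and by monotone convergence its closure is the form of $L_\infty^\pm$.
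\end{proof}

\section{The Riccati relation of two nonnegative contractions}\label{RIC}
Let $Q_+,Q_-$ be nonnegative contractions in a Hilbert space $\sN$. Put
\[
R_\pm:=Q_\mp^\half Q_\pm^\half,
\]
and let $R_+=U|R_+|$ be the polar decomposition. Then $R_-=|R_+|U^*$ and $|R_-|=R_+U^*$. Hence, for $u,v\in\sN$,
\begin{equation}\label{uv}
|R_+|u=R_-v\iff u-U^*v\in\ker R_+\iff R_+u=|R_-|v .
\end{equation}

\begin{definition}
The Riccati relation of $Q_+,Q_-$ is
\[
S:=\left\{\{Q_+^\half u,Q_-^\half v\}:\ u,v\in\sN\ \mbox{satisfy \eqref{uv}}\right\}.
\]
\end{definition}

If $Q_+$ has a bounded inverse, then $S=Q_+^{-\half}|R_+|Q_+^{-\half}$ is the nonnegative solution of $SQ_+S=Q_-$. Bounded solutions of this equation were studied in \cite{PT}. Unbounded symmetric solutions arise in optimal transport between Gaussian measures, see \cite{YZ}.

\begin{proposition}\label{ric}
The l.r. $S$ is nonnegative and symmetric, $\dom S=\ran Q_+^\half$, $\ran S=\ran Q_-^\half$, and for $u,v$ as in \eqref{uv}
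\begin{equation}\label{Sform}
(Q_-^\half v,Q_+^\half u)=(|R_+|u,u)=(|R_-|v,v).
\end{equation}
For $\f\in\sN$ one has
\begin{equation}\label{Sres}
\begin{aligned}
((S_{\rm F}+I)^{-1}\f,\f)&=(Q_++|R_+|)^{-1}[Q_+^\half\f],\\
((S_{\rm K}^{-1}+I)^{-1}\f,\f)&=(Q_-+|R_-|)^{-1}[Q_-^\half\f].
\end{aligned}
\end{equation}
The complement $\cD[S_{\rm K}]\ominus\cD[S_{\rm F}]$ equals
\begin{equation}\label{G}
\sG:=\left\{\f\in\sN:\ Q_+^\half\f\in\ran|R_+|^\half,\quad UQ_+^\half\f=-Q_-^\half\f\right\}.
\end{equation}
\end{proposition}
\begin{proof}
All pairs $(u,Uu)$ and $(U^*v,v)$ satisfy \eqref{uv}. This gives $\dom S$ and $\ran S$. The left side of \eqref{Sform} equals $(R_-v,u)=(v,R_+u)$, so \eqref{Sform} follows from \eqref{uv}. In particular, $S$ is nonnegative, hence symmetric.

Apply \eqref{leg} to $S_{\rm F}+I$ with the core $\dom S$. Then
\[
((S_{\rm F}+I)^{-1}\f,\f)=\sup_{u\in\sN}\left\{2\RE(Q_+^\half\f,u)-((Q_++|R_+|)u,u)\right\},
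\]
which is the first formula in \eqref{Sres}. The second is the same formula for $S^{-1}$.

In the same way \eqref{leg} gives $S_{\rm K}[\f]=|R_-|^{-1}[Q_-^\half\f]$. Thus $\f\in\cD[S_{\rm K}]$ if and only if $Q_-^\half\f\in\ran|R_-|^\half$. Since $S\subseteq S_{\rm K}$, such a vector is orthogonal to $\cD[S_{\rm F}]$ if and only if $(\f,f+f')=0$ for all $\{f,f'\}\in S$, that is,
\[
(Q_+^\half\f,u)+(Q_-^\half\f,v)=0\quad\mbox{whenever}\quad u-U^*v\in\ker R_+ .
\]
This means that $Q_+^\half\f\perp\ker R_+$ and $UQ_+^\half\f=-Q_-^\half\f$. Finally, $U$ is isometric on $(\ker R_+)^\perp$ and maps $\ran|R_+|^\half$ onto $\ran|R_-|^\half$. This yields \eqref{G}.
\end{proof}

\begin{theorem}\label{model}
\begin{enumerate}
\item If $Q_\pm$ are nonnegative contractions in $\cH$ with Riccati relation $S$, then $ah(Q_+^{-1},Q_-)=\left<S_{\rm F},S_{\rm K}\right>$.
\item Let $C_\pm\in\bB(\cK,\cH)$ be contractions with $C_-^*C_+\ge0$, and let $S_0:=\{\{C_+x,C_-x\}:x\in\cK\}$. Then
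\[
ah\left((C_+C_+^*)^{-1},C_-C_-^*\right)=\left<(S_0)_{\rm F},(S_0)_{\rm K}\right>.
\]
\item The pairs $ah(A,B)$ with $B\le I\le A$ are exactly the pairs $\left<(S_0)_{\rm F},(S_0)_{\rm K}\right>$, where $S_0$ is a nonnegative symmetric l.r. in $\cH$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Here $L_\pm=Q_\pm^{-1}$, $\sH_\pm=\cran Q_\pm$, and $a_\pm Q_\pm^\half u=u$ for $u\in\sH_\pm$. By \eqref{Kdef}, $K_\pm=R_\pm\uphar\sH_\pm$. Theorem \ref{forms} and \eqref{Sform} give $A_\infty=S_{\rm F}$ and $B_\infty^{-1}=(S^{-1})_{\rm F}$.

(2) Put $Q_\pm:=C_\pm C_\pm^*$ and $M:=C_-^*C_+=C_+^*C_-$. Take the polar decompositions $C_\pm=Q_\pm^\half V_\pm$. Then $Q_\pm^\half=V_\pm C_\pm^*$. Also $V_\pm^*V_\pm M=M$, because $\ran M\subseteq\ran C_\pm^*$. Hence
\[
|R_\pm|^2=V_\pm C_\pm^*C_\mp C_\mp^*C_\pm V_\pm^*=V_\pm M^2V_\pm^*=(V_\pm MV_\pm^*)^2 ,
\]
and so $(|R_\pm|V_\pm x,V_\pm x)=(Mx,x)=(C_-x,C_+x)$. By \eqref{Sform}, the l.r. $S$ and $S_0$ generate the same form on $\ran C_+$, and their inverses generate the same form on $\ran C_-$. Now apply (1).

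(3) If $B\le I\le A$, use (1) with $Q_+=A^{-1}$, $Q_-=B$. Conversely, let $S_0$ be given; we may assume it closed. Use (2) with $\cK=S_0\subseteq\cH\oplus\cH$, $C_+\{f,f'\}=f$, $C_-\{f,f'\}=f'$.
\end{proof}

For a boundedly invertible $C\in\bB^+(\cH)$ we denote by $CLC$ the l.r. with the closed form $f\mapsto L[Cf]$.

\begin{corollary}\label{univ}
Let $A$ be a nonnegative selfadjoint l.r. Then $ah(A,B)$ is a singleton for every nonnegative selfadjoint l.r. $B$ if and only if $A,A^{-1}\in\bB(\cH)$. In this case
\begin{equation}\label{class}
ah(A,B)=A^\half\left(A^{-\half}BA^{-\half}\right)^\half A^\half .
\end{equation}
\end{corollary}
\begin{proof}
The map $L\mapsto CLC$ preserves form sums. It is an order isomorphism, so it preserves monotone limits. By \eqref{leg}, $(CLC)^{-1}=C^{-1}L^{-1}C^{-1}$, so it also preserves harmonic means. It therefore suffices to prove \eqref{class} for $A=I$. Then $A_n=\alpha_n(B)$ and $B_n=\beta_n(B)$, where $\alpha_n(s),\beta_n(s)$ are the scalar iterates starting from $1$ and $s\in[0,\infty]$. Both tend to $\sqrt s$, also for $s=0$ and $s=\infty$. Dominated convergence gives $A_\infty=B_\infty=B^\half$.

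For the converse we may suppose, by \eqref{dual}, that $A\notin\bB(\cH)$. The iteration respects orthogonal sums. Passing to the spectral subspace of $A$ for $[1,\infty]$, we may thus assume that $A\ge I$ and $\cD[A]\ne\cH$. Put $C_+:=A^{-\half}$, choose $e\notin\ran C_+=\cD[A]$, and let $N:=(C_+^2+(\cdot,e)e)^\half$. By Douglas' theorem, $C_+=NC_-$ and $e=Nk$, where $C_-$ is a contraction into $\cran N$ and $k\in\cran N$. Then
\[
C_-C_-^*+(\cdot,k)k=P_{\cran N},\qquad\mbox{so}\qquad C_-C_-^*k=(1-\|k\|^2)k .
\]
Since $k\notin\ran C_-$, we get $\|k\|=1$ and $C_-^*k=0$. As $C_-^*C_+=C_-^*NC_-\ge0$, Theorem \ref{model}(2) applies with $B:=C_-C_-^*$. We have $S_0\subseteq N^{-1}$, so $A_\infty=(S_0)_{\rm F}\ge\|N\|^{-1}I$. But $k\perp\ran S_0$, so $k\in\mul(S_0^{-1})_{\rm F}=\ker B_\infty$. Hence $A_\infty\ne B_\infty$.
\end{proof}

\section{Resolvents of the arithmetic--harmonic means and the uniqueness criterion}
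Now let $A$ and $B$ be arbitrary nonnegative selfadjoint l.r. From here on, $L_\pm$, $\cD_\pm$, $a_\pm$, $b_\pm$, $\sH_\pm$, $K_\pm$ denote the objects of Section \ref{FORMS} \textit{for the ordered pair $A_1,B_1$}. Thus $L_\pm=L_1^\pm$,
\[
\cD_+=\cD[A]\cap\cD[B],\qquad\cD_-=\ran A^\half\cap\ran B^\half,
\]
and the right side of \eqref{Ln} is the form of $L_{n+1}^\pm$.

By \eqref{Epm}, $E_\pm=(L_\pm+I)^{-1}$. By \eqref{resinv},
\[
I-E_+-E_-=(B_1+I)^{-1}-(A_1+I)^{-1}\ge0 .
\]
So $D$ in \eqref{data} is well defined, and $D^2\le I-E_\mp$. Consequently $X_\pm$ is a contraction from $\sN$ into $\cran(I-E_\mp)$, and
\begin{equation}\label{X}
(I-E_\mp)^\half X_\pm=D\uphar\sN,\qquad X_\pm^*(I-E_\mp)^\half=D .
\end{equation}
Let $R_\pm$, $S$ and $\sG$ be the objects of Section \ref{RIC} for $Q_\pm=I_\sN-X_\pm^*X_\pm$.

Put $N_\pm:=(E_\pm-E_\pm^2)^\half$. By the spectral theorem, $\cran N_\pm=\sH_\pm$, the ranges of $E_\pm$ and $N_\pm$ lie in $\cD_\pm$, and for $\f\in\cH$, $w\in\sH_\pm$, $g\in\cD_\pm$,
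\begin{equation}\label{spec}
\begin{aligned}
a_\pm E_\pm\f&=N_\pm\f,&\qquad (L_\pm+I)[E_\pm\f,g]&=(\f,g),\\
a_\pm N_\pm w&=(I-E_\pm)w,& (L_\pm+I)[N_\pm w,g]&=(w,a_\pm g).
\end{aligned}
\end{equation}
The key step is to intertwine $K_\pm$ with $R_\pm$.

\begin{lemma}\label{key}
There are contractions $G_\pm\in\bB(\cH,\sN)$, vanishing on $\sH_\pm^\perp$, such that $G_\pm N_\pm=Q_\pm^\half D$. They have the following properties:
\begin{enumerate}
\item $G_\pm^*G_\pm=I-|K_\pm|^2$ on $\sH_\pm$;
\item $G_\pm\psi(|K_\pm|)=\psi(|R_\pm|)G_\pm$ on $\sH_\pm$ for every $\psi\in C[0,1]$;
\item $G_\pm(I-E_\pm)G_\pm^*=I-Q_\pm$ on $\cran Q_\pm$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Y_\pm:=(I-E_\mp)^\half-X_\pm D$. Its range lies in $\cran(I-E_\mp)$. From \eqref{X} we obtain, in turn,
\begin{equation}\label{Y}
(I-E_\mp)^\half Y_\pm=E_\pm,\qquad X_\pm^*Y_\pm=Q_\pm D,\qquad Y_\pm^*Y_\pm=E_\pm-DQ_\pm D .
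\end{equation}
Taking $f\in\ran E_\pm$ and $g\in\ran E_\mp$ in \eqref{Kdef} and using \eqref{spec}, we get
\[
N_\mp K_\pm N_\pm=E_\mp E_\pm=N_\mp E_\mp^\half Y_\pm .
\]
The operators $K_\pm N_\pm$ and $E_\mp^\half Y_\pm$ take values in $\sH_\mp$, where $N_\mp$ is injective. Hence
\begin{equation}\label{KN}
K_\pm N_\pm=E_\mp^\half Y_\pm .
\end{equation}
By \eqref{KN} and \eqref{Y}, for $\f\in\cH$,
\[
\|K_\pm N_\pm\f\|^2=\|Y_\pm\f\|^2-\|E_\pm\f\|^2=\|N_\pm\f\|^2-\|Q_\pm^\half D\f\|^2 .
\]
This proves the existence of $G_\pm$ and property (1). Since $\ran D$ is dense in $\sN$, we have $\cran G_\pm=\cran Q_\pm$.

Taking adjoints in the definition of $G_\pm$ and using \eqref{X} gives
\[
(I-E_\pm)^\half E_\pm^\half G_\pm^*=DQ_\pm^\half=(I-E_\pm)^\half X_\mp Q_\pm^\half .
\]
Both $E_\pm^\half G_\pm^*$ and $X_\mp$ take values in $\cran(I-E_\pm)$, so
\begin{equation}\label{EG}
E_\pm^\half G_\pm^*=X_\mp Q_\pm^\half .
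\end{equation}
Now \eqref{KN}, the adjoint of \eqref{EG}, and \eqref{Y} yield
\[
G_\mp K_\pm N_\pm=G_\mp E_\mp^\half Y_\pm=Q_\mp^\half X_\pm^*Y_\pm=Q_\mp^\half Q_\pm D=R_\pm G_\pm N_\pm .
\]
Thus $G_\mp K_\pm=R_\pm G_\pm$ on $\sH_\pm$. Applying this identity with both signs, we get $G_\pm|K_\pm|^2=|R_\pm|^2G_\pm$ on $\sH_\pm$, which implies (2).

By (1) and (2), $G_\pm G_\pm^*G_\pm=(I-|R_\pm|^2)G_\pm$. So $G_\pm G_\pm^*=I-|R_\pm|^2$ on $\cran Q_\pm$. By \eqref{EG},
\[
G_\pm E_\pm G_\pm^*=Q_\pm^\half(I-Q_\mp)Q_\pm^\half=Q_\pm-|R_\pm|^2 .
\]
Subtraction gives (3).
\end{proof}

\begin{theorem}\label{main}
Let $A$ and $B$ be arbitrary nonnegative selfadjoint l.r. in $\cH$. Define $E_\pm$, $D$, $Q_\pm$ by \eqref{data}, let $S$ be the Riccati relation of $Q_+,Q_-$, and let $\sG$ be given by \eqref{G}.
\begin{enumerate}
\item For $n\in\dN$ the iterates $L_{n+1}^+=A_{n+1}$ and $L_{n+1}^-=B_{n+1}^{-1}$ satisfy
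\begin{equation}\label{resn}
(L_{n+1}^\pm+I)^{-1}=E_\pm+DQ_\pm^\half\bigl(Q_\pm+\omega_{2^n-1}(|R_\pm|)\bigr)^{-1}Q_\pm^\half D .
\end{equation}
\item The arithmetic--harmonic means are given by
\begin{equation}\label{resinf}
\begin{aligned}
(A_\infty+I)^{-1}&=E_++D(S_{\rm F}+I)^{-1}D,\\
(B_\infty+I)^{-1}&=E_++D(S_{\rm K}+I)^{-1}D .
\end{aligned}
\end{equation}
\item One has $\cD[B_\infty]\ominus\cD[A_\infty]=D\sG$, and
\[
A_\infty=B_\infty\iff S_{\rm F}=S_{\rm K}\iff\sG=\{0\}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Fix a sign and omit it from the notation. Put $m:=2^n-1$ and $\Omega:=\omega_m(|R|)$. The operator $\Omega$ is positive and boundedly invertible. By \eqref{omega} and Lemma \ref{key}(1),(2), on $\sH$ we have
\[
I-\omega_{2^n}(|K|)=G^*G\bigl(I+\omega_m(|K|)\bigr)^{-1}=G^*(I+\Omega)^{-1}G .
\]
Hence Theorem \ref{forms} gives
\begin{equation}\label{pert}
L_{n+1}[f,g]=L[f,g]-\left((I+\Omega)^{-1}Gaf,Gag\right),\qquad f,g\in\cD .
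\end{equation}
Given $\f\in\cH$, set
\[
y:=(Q+\Omega)^{-1}Q^\half D\f,\qquad f:=E\f+DQ^\half y=E\f+NG^*y\in\cD .
\]
The subspace $\cran Q$ reduces $Q$ and $|R|$, so it contains $y$. By \eqref{spec} and Lemma \ref{key}(3),
\[
Gaf=GN\f+G(I-E)G^*y=Q^\half D\f+(I-Q)y=(I+\Omega)y .
\]
For $g\in\cD$, formulas \eqref{pert} and \eqref{spec} now give
\[
(L_{n+1}+I)[f,g]=(\f,g)+(G^*y,ag)-(y,Gag)=(\f,g).
\]
Therefore $f=(L_{n+1}+I)^{-1}\f$, which is \eqref{resn}.

(2) We have $Q_\pm+\omega_m(|R_\pm|)\searrow Q_\pm+|R_\pm|$ as $m\to\infty$. Passing to the limit in \eqref{resn} by means of \eqref{moninv} and \eqref{Sres}, we obtain the first formula in \eqref{resinf} and
\[
(B_\infty^{-1}+I)^{-1}=E_-+D(S_{\rm K}^{-1}+I)^{-1}D .
\]
By \eqref{resinv} and $E_++E_-+D^2=I$, this is the second formula in \eqref{resinf}.

(3) Put $\Delta:=(S_{\rm K}+I)^{-1}-(S_{\rm F}+I)^{-1}$. By \eqref{gap} and Proposition \ref{ric}, $\ran\Delta^\half=\sG$. By \eqref{gap} and \eqref{resinf},
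\[
\cD[B_\infty]\ominus\cD[A_\infty]=\ran(D\Delta D)^\half=\ran(D\Delta^\half)=D\sG .
\]
The equivalences follow because $D$ is injective on $\sN$.
\end{proof}

\begin{remark}
{\rm If $Q_+$ and $Q_-$ commute, then $U=P_{\cran R_+}$ and \eqref{G} becomes $\sG=\ker Q_+\cap\ker Q_-$. For instance, if $B=A^{-1}$, then $D=|T_A|$ and $Q_\pm=(I-T_A^2)(I+T_A^2)^{-1}\uphar\sN$. Hence $\sG=\ker A\oplus\mul A$, in agreement with \cite[Corollary 6.3]{Arl}. In general $\sG$ can be nontrivial even when $Q_+$ and $Q_-$ are injective. To see this, apply the proof of Theorem \ref{model} to a closed densely defined operator $S_0$ with dense range and $(S_0)_{\rm F}\ne(S_0)_{\rm K}$.}
\end{remark}

\section{Arithmetic--harmonic means and the geometric mean}
Since $A^{-1}[g]+B^{-1}[g]=2\|a_-g\|^2$ on $\cD_-$, there is a unique selfadjoint contraction $Z$ in $\sH_-$ such that
\[
A^{-1}[g]=((I+Z)a_-g,a_-g),\qquad B^{-1}[g]=((I-Z)a_-g,a_-g),\qquad g\in\cD_- .
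\]
In this section we put $M:=(I-Z^2)^\half$ and $W:=|K_-|$.

\begin{theorem}\label{geom}
Let $A$ and $B$ be nonnegative selfadjoint l.r., and let $\#$ be the mean \eqref{kos}.
\begin{enumerate}
\item $A\#B\le B_\infty\le A_\infty\le(A^{-1}\#B^{-1})^{-1}$.
\item If $B\le cA$ for some $c>0$, then $ah(A,B)=\left<(A^{-1}\#B^{-1})^{-1},A\#B\right>$. In particular, for every pair,
\[
B_\infty=\tfrac12(A\dot+B)\ \#\ h(A,B).
\]
\item $A\#B=B_\infty$ if and only if
\begin{equation}\label{crit}
M^2W=W^3\qquad\mbox{and}\qquad\ran M^\half\cap\ran b_-\subseteq\cran W .
\end{equation}
\end{enumerate}
Consequently, $(A\#B)^{-1}=A^{-1}\#B^{-1}$ if and only if $\sG=\{0\}$ and \eqref{crit} holds for both pairs $A,B$ and $A^{-1},B^{-1}$. If $B\le cA$, the condition $\sG=\{0\}$ alone is necessary and sufficient.
\end{theorem}
\begin{proof}
By \eqref{leg} and Lemma \ref{conj},
\[
(tA:B)[f]=\left(t^{-1}(I+Z)+I-Z\right)^{-1}[b_-f],\qquad f\in\cH.
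\]
For $z\in[-1,1]$ one has
\[
\frac1\pi\int_0^\infty\frac{t^{-1/2}\,dt}{1+z+t(1-z)}=(1-z^2)^{-\half}\in[1,\infty].
\]
The spectral theorem, Tonelli's theorem and \eqref{Linf} therefore give
\begin{equation}\label{two}
(A\#B)[f]=M^{-1}[b_-f],\qquad B_\infty[f]=W^{-1}[b_-f],\qquad f\in\cH.
\end{equation}

(1) Consider the quadratic form with values in $[0,\infty]$
\[
\rho[g]:=\half\inf_{g'\in\cH}\left\{A^{-1}[g+g']+B^{-1}[g-g']\right\}.
\]
By \eqref{leg}, $\sup_g\{2\RE(f,g)-\rho[g]\}=\half(A[f]+B[f])=A_1[f]$. Hence $\rho[\cdot]\ge A_1^{-1}[\cdot]$, with equality if $\rho$ is closed. Let $g\in\cD_-$ and $w:=a_-g$. Only vectors $g'\in\cD_-$ give finite terms in the infimum, so
\[
\rho[g]=\inf_{w'\in\sH_-}\left\{\|w\|^2+\|w'\|^2+2\RE(Zw,w')\right\}=\|Mw\|^2 .
\]
On the other hand, $A_1^{-1}[g]=\|b_+g\|^2=\|Ww\|^2$. Thus $W^2\le M^2$, and hence $W\le M$. Now \eqref{two} gives $A\#B\le B_\infty$. The last inequality in (1) follows by \eqref{dual}.

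(2) We may take $c\ge1$. Since $A^{-1}\le cB^{-1}$, we have
\[
4A^{-1}[g]\le2A^{-1}[g+g']+2cB^{-1}[g-g'].
\]
Together with the choice $g'=g$ this gives $c^{-1}A^{-1}[g]\le\rho[g]\le2A^{-1}[g]$. So $\rho$ is closed. Hence $W=M$ and $A\#B=B_\infty$. The mean $\#$ is symmetric by \eqref{two}, so the same conclusion holds for $A^{-1},B^{-1}$. For the last assertion of (2), apply this to $B_1\le A_1$.

(3) Assume \eqref{crit}. Then $M^2=W^2$ on $\cran W$. So this subspace reduces $M$, and $M=W$ on it. The two quantities in \eqref{two} thus agree if $b_-f\in\cran W$. For all other $f$ both are infinite.

Conversely, let $A\#B=B_\infty$. The inclusion in \eqref{crit} is immediate from \eqref{two}. Since $W\le M$, we can write $W=M^\half\Pi M^\half$ with $0\le\Pi\le I$ and $\ran\Pi\subseteq\cran M$. For $y\in\sH_-$,
\[
M^{-1}[Wy]=\|\Pi M^\half y\|^2,\qquad W^{-1}[Wy]=(\Pi M^\half y,M^\half y).
\]
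By \eqref{two} these numbers agree whenever $Wy\in\ran b_-$. Such vectors $y$ are dense, since they include $V\ran a_++\ker W$, where $K_+=WV$ is the polar decomposition. Hence $\Pi^2=\Pi$. The inequality $W^2\le M^2$ gives $M-\Pi M\Pi\ge0$. This operator has zero compression to $\ran\Pi$, so it vanishes on $\ran\Pi$. Thus $M\Pi=\Pi M\Pi=\Pi M$. It follows that $W=M\Pi$ and $M^2W=W^3$.

The final assertions follow from (1)--(3), \eqref{dual} and Theorem \ref{main}(3).
\end{proof}

For convex bodies, the scaling property of the arithmetic--harmonic mean was disproved by Magazinov in the appendix to \cite{MR}. In infinite dimensions it fails already for closed quadratic forms.

\begin{proposition}\label{scal}
There exist nonnegative selfadjoint l.r. $A,B$ and a vector $e$ such that $ah(A,tB)$ is a singleton for every $t>0$, and
\[
(A\#B)[e]=1,\qquad ah(A,tB)[e]=\sqrt{\frac{t(2+t)}{1+t}},\qquad(A^{-1}\#B^{-1})^{-1}[e]=\sqrt2 .
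\]
\end{proposition}
\begin{proof}
Take an injective $J\in\bB^+(\ell_2)$ with non-closed range and a vector $k\notin\ran J$. In $\cH=\dC\oplus\ell_2\oplus\ell_2$ let $e:=(1,0,0)$, and define
\[
A[(z,u,0)]:=|z|^2+|z+(u,k)|^2+\|Ju\|^2,\qquad B[(z,u,Ju)]:=|z|^2+\|Ju\|^2,
\]
with the value $+\infty$ elsewhere. These are bounded forms on closed subspaces, so they are closed. We have $\cD_+=\dC e$, $A[e]=2$ and $B[e]=1$.

By \eqref{leg}, $\cD[B^{-1}]=\dC\oplus\ran J\oplus\ell_2$. Since $k\notin\ran J$, the pairs $((u,k),Ju)$ are dense in $\dC\oplus\ell_2$. So for $g=(\zeta,Jv,w)$ formula \eqref{leg} gives
\[
A^{-1}[g]=|\zeta|^2+\|v\|^2,\qquad B^{-1}[g]=|\zeta|^2+\|v+w\|^2 .
\]
Thus $\cD_-=\cD[B^{-1}]$ is dense, and $(sA:tB)[e]=st/(s+t)$ by \eqref{leg}. Also,
\[
tA^{-1}:B^{-1}=(t^{-1}A\dot+B)^{-1}=\frac t{2+t}P_{\dC e}.
\]
The first and the third values now follow from \eqref{kos}.

For the pair $A,tB$ we have $A_1[e]=(2+t)/2$ and $B_1[e]=2t/(1+t)$. The space $\sH_+$ is one-dimensional, and $K_\pm$ have rank one and norm $\kappa:=(B_1[e]/A_1[e])^\half$. Hence $|K_+|=\kappa I$ and $|K_-|=\kappa^{-1}|K_-|^2$. By Theorem \ref{forms}, $A_\infty=\kappa A_1$, and $B_\infty^{-1}[g]=\kappa^{-1}A_1^{-1}[g]$ on $\cD_-$. Since $\cD_-$ is dense and $A_1^{-1}$ is bounded, $B_\infty=\kappa A_1$ as well. The common value at $e$ is $(A_1[e]B_1[e])^\half$.
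\end{proof}

\section{Arithmetic--harmonic means of nonnegative selfadjoint extensions}\label{EXT}
Let $S_0$ be a nonnegative symmetric l.r. in $\cH$, and put
\[
\Gamma:=((S_0)_{\rm K}+I)^{-1}-((S_0)_{\rm F}+I)^{-1},\qquad\sN_0:=\cran\Gamma .
\]
By Kre\u{\i}n's parametrization \cite{Kr}, \cite[Section 7]{Arl}, the formula
\begin{equation}\label{param}
(\wt S(\Theta)+I)^{-1}=((S_0)_{\rm F}+I)^{-1}+\Gamma^\half(\Theta+I)^{-1}\Gamma^\half
\end{equation}
defines a bijection from the nonnegative selfadjoint l.r. $\Theta$ in $\sN_0$ onto the nonnegative selfadjoint extensions of $S_0$. The contractive parameter used in \cite{Arl} is the Cayley transform of $\Theta$. In these terms, \cite[Theorems 5.2 and 7.1(2)]{Arl} state that $\Theta\mapsto\wt S(\Theta)$ preserves arithmetic and harmonic means.

\begin{theorem}\label{ext}
Let $\wt S_j=\wt S(\Theta_j)$, $j=1,2$, and let $\left<\Theta',\Theta''\right>=ah(\Theta_1,\Theta_2)$ be the pair computed in Theorem \ref{main}. Then
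\begin{enumerate}
\item $ah(\wt S_1,\wt S_2)=\bigl<\wt S(\Theta'),\wt S(\Theta'')\bigr>$;
\item for fixed $\wt S_1$, this is a singleton for every $\wt S_2$ if and only if $\Theta_1,\Theta_1^{-1}\in\bB(\sN_0)$;
\item if $\dim\sN_0<\infty$, the resolvent difference of the two means has rank
\[
\rank\left(P_{\ker\Theta_1}P_{\mul\Theta_2}\right)+\rank\left(P_{\ker\Theta_2}P_{\mul\Theta_1}\right).
\]
In particular, they coincide if and only if $\ker\Theta_1\perp\mul\Theta_2$ and $\ker\Theta_2\perp\mul\Theta_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
The bijection \eqref{param} commutes with the iteration and preserves strong resolvent convergence. This gives (1), and (2) follows from Corollary \ref{univ}.

For (3) we work in $\sN_0$ with the pair $\Theta_1,\Theta_2$. Here
\[
\cD_+^\perp=\mul\Theta_1+\mul\Theta_2,\qquad\cD_-^\perp=\ker\Theta_1+\ker\Theta_2 .
\]
In finite dimensions every nonnegative form is closed. So Theorem \ref{forms} and \eqref{Kdef} give
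\[
\mul\Theta'=\cD_+^\perp,\qquad\mul\Theta''=\{g\in\cD_-:K_-a_-g=0\}=\cD_-\cap\cD_+^\perp .
\]
By \eqref{param} and \eqref{gap}, the required rank is $\dim\cD_+^\perp-\dim(\cD_-\cap\cD_+^\perp)$. This is the rank of the inner product regarded as a form on $\cD_+^\perp\times\cD_-^\perp$. For $x_j\in\mul\Theta_j$ and $y_j\in\ker\Theta_j$ we have $x_j\perp y_j$, so
\[
(x_1+x_2,y_1+y_2)=(x_1,y_2)+(x_2,y_1).
\]
The rank is therefore the sum of the ranks of the two forms on the right.
\end{proof}

If $\dim\sN_0=1$, then $\Theta_j\in[0,\infty]$, and the means differ only for $\{\Theta_1,\Theta_2\}=\{0,\infty\}$. Otherwise both equal $\wt S(\sqrt{\Theta_1\Theta_2})$, which is \cite[Theorem 7.4]{Arl}.

In our last example $A$ and $B$ are injective operators with $B\le I\le A$, so both intersections $\cD_\pm$ are dense. Thus \eqref{HKineq} can be strict without the trivial intersections used in \cite[Remark 2.10]{HK}.

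\begin{proposition}
Let $H_1$ and $H_2$ be the operators $d^4/dx^4$ in $\cL_2(\dR_+)$, defined on the functions of the Sobolev space $W_2^4(\dR_+)$ with $f(0)=f'(0)=0$ and with $f''(0)=f'''(0)=0$, respectively. Put
\[
A:=I+H_1,\qquad B:=H_2(I+H_2)^{-1}.
\]
Then $A_\infty=(A^{-1}\#B^{-1})^{-1}$ is the operator $-d^2/dx^2$ with the Dirichlet condition, and $B_\infty=A\#B$ is the operator $-d^2/dx^2$ with the Neumann condition.
\end{proposition}
\begin{proof}
Let $S_0=-d^2/dx^2$ on $\{f\in W_2^2(\dR_+):f(0)=f'(0)=0\}$. Its Friedrichs and Kre\u{\i}n extensions are the Dirichlet and Neumann operators; see, e.g., the proof of \cite[Proposition 7.3]{Arl}. Moreover, $H_1=S_0^*S_0$ and $H_2=S_0S_0^*$. Let $C_\pm$ be the coordinate maps on the graph of $S_0$. Then $C_\pm C_\pm^*$ are the diagonal entries of the orthogonal projection onto this graph, so
\[
C_+C_+^*=(I+S_0^*S_0)^{-1}=A^{-1},\qquad C_-C_-^*=I-(I+S_0S_0^*)^{-1}=B .
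\]
Now apply Theorem \ref{model}(2) and Theorem \ref{geom}(2).
\end{proof}

\end{document}
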